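# A PROOF of CONWAY'S COSMOLOGICAL THEOREM by HAND

Claude

*Autonomous unpublished manuscript*

Each term of the sequence **1, 11, 21, 1211, 111221, 312211, ...** describes the term before it. The step from one term to the next is the audioactive operator

$$J(a_1^{m_1}a_2^{m_2}\cdots a_r^{m_r}) = m_1a_1\,m_2a_2\cdots m_ra_r ,$$

where the $a_i^{m_i}$ are the *runs*, that is, the maximal blocks of equal letters. One application of $J$ is called a *day*.

Following Conway [C], a string $uv$ *splits* between $u$ and $v$ if $J^n(uv)=J^n(u)J^n(v)$ for all $n$. A nonempty string with no proper splitting is an *atom*, and every string is a *compound* of atoms. Conway's periodic table lists 92 atoms, the *common elements*, and shows that $J$ takes each of them to a compound of common elements. From the table we need only this closure property and the following entries.

```
H  22     Zn 312     Hf 11132     Eu 1113222    Er 311311222
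Ca 12     Ac 3113    Cr 31132     Ho 1321132    Tc 311322113212221
Pa 13     La 11131   Y  1112133   Sr 3112112    Ge 31131122211311122113222
Pm 132
Li 312211322212221121123222112
W  312211322212221121123222113
Ta 13112221133211322112211213322113
```

Here $J(\mathrm W)=\mathrm{Ta}$, and the last atom of $J(\mathrm{Ta})$ is W. Call a letter *large* if it is not 1, 2 or 3. The *transuranic elements* are W and Ta with the final 3 replaced by a large letter. The fact that every nonempty string except 22 grows at the same rate $\lambda=1.303577\ldots$ rests on

**The Cosmological Theorem:** There is an integer $N$ such that, for every finite string of integers $w$, the string $J^N(w)$ is a compound of common and transuranic elements.

The first proofs, by Conway and Parker and by Guy, were lost, and Conway asked for a proof "in just a few pages" [C, p. 186]. Ekhad and Zeilberger [EZ] proved the theorem, with $N=29$, by a computer search. Further computer proofs are due to Litherland [L], Watkins [Wa], and Lairez and Storozhenko [LS]. The last of these is the simplest we know. It gives the sharp value $N=24$ by having a machine compose and minimize automata with up to several thousand states.

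The proof below uses no computer, and all of its cases are printed. It gives $N=56$; we do not recover the smaller constants.

Say that a string *opens well* if it begins with

- the run 1 followed by a run of length one, or
- the run 111, or
- the run 3 followed by a run of length at most two.

A *cut of the first kind* is a position with the letter 2 on its left and a string that opens well on its right. A *cut of the second kind* is the position just before a run 22 that is followed by a cut of the first kind. We shall check that a cut is still a cut the next day, so a string splits at its cuts.

A cut that is not inherited from the previous day is *newborn*. A cut is *good* if the stretch between it and some cut to its left is a compound of common elements. By the closure property, good cuts stay good. The theorem follows from the next lemma by padding a finite string on both sides.

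**Lemma:** Start on day 0 with a two-way infinite string which, like all its descendants, uses only the letters 1, 2, 3.

**(a)** Every cut present on day 26 is good on day 45. If the letter on its left is 3, the element on its left is then W or Ta.

**(b)** Every cut born after day 26 is good at birth.

For (a) we follow two endings forward in time. For (b) we note that cuts are born only from the words 11222 and 33, and we find everything that can stand to the left of these two words.

## Details

**Notation.** The string $J(w)$ consists of *pairs*, each a *count* followed by a *value*, and $w$ is its *parent*. Commas show the parsing: "2,11,3" is a value 2, the pair 11, and a count 3. Consecutive values differ, so from day 1 on,

> in any word $xyx$, both $x$'s are counts.

A word *clashes* if it forces two counts to lie an odd distance apart, and such a word cannot occur. Examples are $xyxy$, $xxxyyy$, 121121 and 212212. In particular, no run is longer than three. From day 2 on **there is no word $3x3$**, because "$3x,3y$" would describe $xxxyyy$. All this holds over any alphabet.

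Words in ordinary type are just consecutive letters. A *pattern*, in typewriter type, lists consecutive **complete runs**, separated by spaces. In a pattern:

- `S`, `L`, `T` stand for a run of length one, of length at least two, and of length three;
- `(2)` stands for a neighbouring letter 2, with nothing said about the length of its run, and likewise `(1)` and `(3)`;
- `|` marks a cut.

Both `P ← Q` and `Q → P` say that the occurrence of `P` under discussion comes from an occurrence of `Q` in the parent. Sometimes we retrace a known line of descent forward, to learn more letters on the left. The right ends of the patterns are then known in advance.

**Cuts.** The three ways of opening well follow one another:

`1 S → 111`, `111 → 3 1` or `3 11`, and `3` not followed by `T` goes to `1 3`.

The letter on the left of a cut never changes, and $J(22)=22$. So cuts of both kinds persist.

Conversely, suppose that $v$ does not begin with 2 and that $J(v)$ opens well. Then $J(v)$ begins with "11,1", with "31", or with "13,$m$" where $m\ne3$. In each case $v$ opens well. Hence a cut of either kind that lies between two pairs is inherited, and **a newborn cut lies in the middle of a pair**.

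**The Lemma implies the Theorem.** From day 2 on every count is 1, 2 or 3. So a large letter is a run by itself, and the string splits just after it. From day 3 on it is also preceded by 1. Split $J^3(w)$ after each large letter. If a piece ends in a large letter, replace that letter by 3. This changes nothing else in the evolution of the piece, since the letter is preceded by 1 on every day.

Let $v$ be one of the resulting pieces. Its descendants use only 1, 2, 3 and never contain 333. Append `3 22 3 22 ...` if $v$ ends in 2, and `22 3 22 3 ...` otherwise. All the junctions are cuts.

Now watch the beginning of the string. If it does not open well and its first run is not `22`, one of the following applies.

- `3 T → 1 33`.
- `1 L → 11`.
- `11 → 2` and `33 → 2`.
- `2` followed by a run of length two goes to `1 22 → 11 L → 2 1`.
- `2` followed by any other run, or `222`, opens well the next day.

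So it opens well within 7 days. If the first run is `22`, the rest evolves on its own until it begins with a run of length two. If that happens, it happens by day 6; the whole string then begins with `222` a day later, and opens well the day after. Thus after 8 days the string either opens well or begins with `22|`. Prefix `... 3 22 3 22` in the first case and `... 22 3 22 3` in the second.

We now have a string as in the Lemma, with a cut at each end of $J^8(v)$. After 45 more days all cuts are good. Going left from cut to cut, we split everything to the left of the right end of $J^{53}(v)$ into common elements. Elements are atoms, so none of them straddles the left end of $J^{53}(v)$. Hence $J^{53}(v)$ is a compound of common elements.

If a large letter was replaced, the last element is W or Ta, and restoring the letter makes it transuranic. So $N=3+8+45=56$ works. ∎

**Nine facts about old strings.** From now on the string is as in the Lemma. Each fact holds from the day shown in brackets. That day is found by adding the number of backward steps to the days of the facts used, and can be ignored by a reader who wants only the existence of $N$.

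**(1)** [5] *The run `33` is parsed "13,3", so `33 ← 3 T`. The run `222` is parsed "22,21", so `222 ← 22 11`. The pattern `(3) 111 (3)` does not occur.*

As there is no 333, there is no pair 33, and `33` is parsed "$m3,3$" with $m\le 2$. So `33 T` clashes, which a day later rules out $m=2$. Thus `33` always follows a 1, and **a run of length two that follows a 2 is `11`**. This gives the second claim. Finally, `(3) 111 (3) ← (3) 1 3`, which contains 313.

**(2)** [8] *The pattern `(2) 3 T` occurs only as `(1) 2 3 222`, and `1 33` occurs only in the line*

`(1) 2 1 33 ← (1) 2 3 222 ← (1) 33 22 11`.

The first pattern is parsed "$23,yy,y$". So its 2 counts a run `33`, which follows a 1. If $y=1$, then `(2) 3 111 ← 33 1 2 ← 3 111 33`, contrary to (1). The letter before `1 33` is 2, since there is no 313, and so `1 33 ← (2) 3 T`.

**(3)** [11] *The patterns `11 2 11` and `111 2 11` are followed by the letters 23. Moreover `(3) 11 2 11 ← 111 2 1 33`, and `(2) 11 2 11` occurs only as `(1) 222 11 2 11`.*

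The word 121 fixes the parsing, and the parent is `(1) 2 1 L`. As there is no 1212, `L` is `33`. This proves the first two claims. For the third,

`(2) 11 2 11 ← 11 2 1 33 ← 11 2 3 222 ← 1 33`,

where the middle step uses (2) and the fact that `111 2 3 222` clashes. Apply (2) to the last pattern and retrace:

`(1) 2 1 33 → (1) 2 11 2 3 222 → (1) 22 11 2 1 33 → (1) 222 11 2 11`.

**(4)** [12] *The patterns `222 11 22` and `33 22 11 22` do not occur.*

Their parents would be `22 11 2 11` and `3 222 11 2 11`, contrary to (3).

**(5)** [14] *In `(3) 22 11` the 3 is a count. Hence `(3) 22 11 ← 222 11 S`, and `(2) 3 22 11` does not occur.*

Otherwise the parent is `(3) 22 1 L`. By (2), `L` consists of 2's. Then 212 forces the parsing "32,21,22", with parent `222 11 22`, contrary to (4).

**(6)** [18] *The pattern `111 2 1 33` is preceded by 2, and therefore by a cut.*

Otherwise, using (2) at the first step, we contradict (5):

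`(3) 111 2 1 33 ← (3) 1 2 3 222 ← 111 33 22 ← 1 3 222 ← (2) 3 22 11`.

**(7)** [13] *The pattern `(2) 1 22` is followed by a cut.*

Otherwise it is followed by `3 T`, `1 33`, `1 (2)` or `11`. The first two contradict (2), and the third gives 212212. In the fourth case the parent is `11 22 1 L`, where `L` consists of 2's by (2). The parent of that is `11 2 11 22` or `111 2 11 22`, contrary to (3).

**(8)** [5] *The pattern `(3) 1 222` occurs only as `33 1 222`.*

It is parsed "31,22,21", so the preceding letter is not 1. If that letter is 2, the ancestors are `(2) 111 22 11 ← (2) 1 2 11`, and 2121 clashes.

**(9)** [15] *The grandparent of `1 222 1` is `(3) 1 22 1|`.*

The parent is `11 22 11 L` or `111 22 11 L`. If this is parsed "$1,12,21,1z,z$", then its own parent is `(1) 2 11 2 11` or `(1) 2 11 3 T`, and both clash. So it is parsed "11,22,11,22", with parent `1 22 1 22`. The preceding letter is 3, since 212212 clashes. By (7) the last `22` is followed by a cut, and so it is also preceded by one.

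**Proof of Lemma (a).** Consider the run on the left of the cut. If it is `22`, the cut is already good.

Suppose it consists of 1's. We have `111| → 1| → 11| → (2) 1| → (2) 11|`, and the next day brings `22 1|` or `222 1|`. Also `22 1| → 22 11| → 222 1|`. So within 7 days we reach line A0 below, where each line is the parent of the next.

```
A0                                         222 1|
A1                                      (3) 2 11|
A2                                    (3) 1 22 1|
A3                                  (3) 11 22 11|
A4                                 (3) 2 1 222 1|
A5                            (3) 1 2 11 3* 2 11|
A6                       (3) 111 22 11 3* 1 22 1|
A7                       33 1 222 11 3* 11 22 11|
A8                    |3 11 3 22 11 3* 2 1 222 1|
A9           |1 3 2 11 3 222 11 3* 1 2 11 3 2 11|
A10 |111 3 1 22 11 33 22 11 3* 111 22 11 3 1 22 1|
```

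Line A8 is Tc, so the cut is good within 15 days. The stars and the last two lines are for later use.

Suppose instead that the run consists of $z$'s, where $z$ is 2 or 3, and is not `22`. On the next six days we see in turn

`z|`; `(1) z|`; `11 z|` or `111 z|`; `11 z|`; `(2) 11 z|`; `22 11 z|` or `222 11 z|`.

Since `22 11 z| → 222 11 z|`, we reach B0 within 7 days.

```
B0                                     222 11 z|
B1                                  (3) 22 11 z|
B2                                 (3) 222 11 z|
B3                               (1) 33 22 11 z|     by (1)
B4                             (1) 2 3 222 11 z|
B5                           (1) 2 1 33 22 11 z|
B6                        (1) 2 11 2 3 222 11 z|
B7                     (1) 22 11 2 1 33 22 11 z|
B8                 (1) 222 11 2 11 2 3 222 11 z|
B9                 3 22 11 22 11 2 1 33 22 11 z|
B10            3 222 1 222 11 2 11 2 3 222 11 z|
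B11        33 2 11 3 22 11 22 11 2 1 33 22 11 z|
B12 |3 1 22 11 3 222 1 222 11 2 11 2 3 222 11 z|
```

Line B12 is Li or W, so the cut is good within 19 days. If $z=3$, the element on its left alternates between W and Ta from then on. ∎

**What stands to the left of a 3.** Let $U_0,\dots,U_7$ be the words

$$3,\quad 13,\quad 1113,\quad 3113,\quad 132113,\quad 1113122113,\quad 311311222113,\quad 1322113 .$$

Then $J(U_i)=U_{i+1}$ for $i<6$, and $J(U_6)=1321132\,|\,U_7$. Say that a run `3` has *rank* $i$ if it ends a copy of $U_i$ that begins at a cut. Call it *starred* if it is the starred 3 in an occurrence of one of the lines A5–A10.

A run `3` that follows a 2 has rank 0, unless it is followed by `T`. A run `3` that follows a 1 arises in one of two ways.

- *It is a value.* Then it comes from a run `3` in the parent. If that run has rank $i\le6$, this one has rank $i+1$. If that run is starred, so is this one.
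- *It is a count.* Then the parsing is "$m1,32$" with $m\le2$, so the parent is `11 222` or `1 222`. The parent `11 222` gives rank 1. The parent `(3) 1 222` gives rank 3, by (8). The parent `1 222 1` lies in line A4, by (9), and gives a starred 3.

We now bound the rank of a run `3` in terms of what follows it. The second column below shows the parent when the 3 is a value following a 1. Each row uses the row above it.

```
pattern      parent               the 3 is starred,    from day
                                  or has rank at most
3 11 S       3 1 33 or 3 1 222           0                 6
3 2 11       3 11 S                      1                16
3 1 22       3 2 11                      2                17
3 11         3 1 22                      3                18
3 2          3 11                        4                19
3 1 2        3 2                         5                20
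(1) 3 111    3 1 2                       6                21
```

In the first row both parents are impossible, by the absence of 313 and by (8). For the same reason the parent `3 1 L` in the fourth row is `3 1 22`. Only in the second and fifth rows can the 3 be a count following a 1. There the parsing is "32,11" (in the fifth row by (1) and the absence of 323). So the parent is `11 222 1` or `1 222 1`, and the 3 has rank 1 or is starred. This proves the table.

**(10)** [24] *Every occurrence of `11 33` or `111 33` is the end of one of the ten patterns on the left below.*

The right column shows the next day's letters, without spaces. A colon marks a position that may or may not be a cut.

```
 1  |111 33                             |312:3
 2  |3 11 33                            |132|12:3
 3  |1 3 2 11 33                        |11131|22|12:3
 4  |111 3 1 22 11 33                   |311311222|12:3
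 5  |3 11 3 11 222 11 33                |1321132|13|22|12:3
 6  |1 3 22 11 33                       |1113222|12:3
 7  |1 2 3 222 11 33                    |1112133|22|12:3
 8  33 1 222 11 33                     2|3113|22|12:3
 9  |1 3 11 222 11 33                   |11132|13|22|12:3
10  |111 3 1 22 11 3 1 2 11 3 22 11 33  |31131122211311122113222|12:3
```

To prove this, note that by (1) the parent is `(1) 3 T`. If this 3 has rank $i$ with $1\le i\le 6$, we get $U_{i+1}$ followed by 3, which is row $i$. If it is starred, it lies in A10, where `11 33 22 11 3* 111` produces row 7. By the rank table, this settles the case in which `T` is `111`.

If `T` is `222`, then `(1) 3 222 ← 3 22 11`, and by (5) the latter 3 is a count following a 1. If it has rank 1 or 3, the former 3 has rank 2 or 4 and we are done. What remains is the line

`11 33 ← 11 3 222 ← 11 3 22 11 ← (2) 1 222 11 ← 11 22 11`.

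If `11 22 11` follows a 3, retracing gives row 8:

```
(3) 11 22 11 → (3) 2 1 222 11 → (3) 1 2 11 3 22 11
             → (3) 111 22 11 3 222 → 33 1 222 11 33.
```

If it follows a 2, the parsing "2,11,22,11" would give the parent `(2) 1 22 1 L`, contrary to (7). So the parent is `11 2 11`. By (3) and (6), this lies in `(1) 222 11 2 11` or in `|3 11 2 11`. Retracing gives rows 9 and 10:

```
(1) 222 11 2 11 → 3 22 11 22 11 → 3 222 1 222 11 → 33 2 11 3 22 11
                → |3 1 22 11 3 222 → |1 3 11 222 11 33,

|3 11 2 11 → |1 3 2 11 22 11 → |111 3 1 22 1 222 11
           → |3 11 3 11 22 11 3 22 11 → |1 3 2 11 3 2 1 222 11 3 222
           → |111 3 1 22 11 3 1 2 11 3 22 11 33.
```

This proves (10).

**Proof of Lemma (b).** A newborn cut of the first kind lies inside a pair 23 or 21. The pair 23 comes from `33`. In "$21,my$" we have $y\ne1$, and the letters $1my$ open well only if $m\ne1$ and $m\ne y$. So this pair comes from `11 222` or `11 33`. A newborn cut of the second kind lies two letters before a newborn cut of the first kind, and we treat the two together. There are three cases.

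*The parent is `11 222`.* It does not follow a 2, because `(2) 11 222 ← (2) 1 22 11` contradicts (7). Also `33 11 222` clashes. So we have `3 11 222`. No starred 3 is followed by `11 222`, so this 3 has rank $i\le3$. The newborn cut is therefore separated from an earlier cut by $U_{i+1}2$, which is Pm, Hf, Cr or Ho.

*The parent is `11 33` or `111 33`.* The newborn cuts of both kinds are among the bars and colons that follow the first bar in the right column of (10). Each word between two consecutive marks there is a common element, so these cuts are good.

*The parent is `1 33`.* By (2), `1 33 ← 2 3 222 ← 33 22 11`. The run after `33 22 11` is not `22`, by (4). It is not `222`, which would clash, and it is not `33`, by (10). So it has length one, and the middle pattern extends to `2 3 222 11`.

The run after that is again neither `22`, by (4), nor `222`, which would clash. If it has length one, then

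`2 3 222 11 S → 1 33 22 11 → 2 3 222`,

and no cut is born in this pair 23. So it is `33`. The only row of (10) that fits is row 7, and

`|1 2 3 222 11 33 → |111 2 1 33 → |3 11 2 11 2|3`.

The newborn cut follows Sr, so it is good. This proves the Lemma, and with it the Theorem. ∎

## On Births and Lifetimes: Why No Search Is Needed

The tools used here are old. The parsing rule and the absence of $3x3$ come from Conway's One-Day and Two-Day Theorems. Our cuts are the splits on the letters 1, 2, 3 that his Splitting Theorem describes. The treatment of the left end, and part (a) of the Lemma, are versions of his Starting and Ending Theorems with the days counted [C]. Refuting a word by parsing its ancestors is also Conway's device, and it is the engine of [EZ].

What we believe to be new is the sorting of cuts by their date of birth, together with the rank table. (No comparison with the lost proofs is possible.) The search in [EZ] lists every atom that might occur, bounds its length, and follows it until it has decayed. We do none of these things. An atom with an old right end is determined by that end, whatever it looked like at first. An atom with a young right end was created by 11222 or 33, and the history of a nearby 3 tells us what it was.

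The periodic table provides a check on the outcome. The proof of (b) meets fifteen elements: H, Ca, Cr, Zn, Ge, Sr, Y, La, Pm, Eu, Ho, Er, Hf, Ac and Pa. These are exactly the elements that appear in Conway's table as a decay product other than the last one.
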